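\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The Dyck path formula for rank two root multiplicities]
{A short proof of the Kang--Lee--Lee formula\\ for rank two root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang, Lee and Lee expressed the root multiplicities of the symmetric rank two
hyperbolic Kac--Moody algebras as a signed count of Dyck paths plus a correction
term. We give a short proof by factoring the Weyl--Kac denominator, with one factor
for each aperiodic cyclic class of Dyck paths. The correction term is then the
identity $1+z=(1-z^2)/(1-z)$. The same proof covers all rank two algebras of
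infinite type, symmetric or not.
\end{abstract}

\maketitle

\section{The theorem}

Let $\mathfrak g$ be the Kac--Moody algebra with Cartan matrix
$\left(\begin{smallmatrix}2&-a\\-a&2\end{smallmatrix}\right)$, $a\ge3$, and simple
roots $\alpha_1,\alpha_2$. We write $(r,s)$ for $r\alpha_1+s\alpha_2$ and put
$\mult\alpha=\dim\mathfrak g_\alpha$. The following definitions are those of
\cite{KLL}.

A word with $r$ letters $1$ and $s$ letters $2$ has \emph{weight} $(r,s)$. Read it
as a lattice path from $(0,0)$ to $(r,s)$, with $1$ a horizontal step and $2$ a
vertical step. A nonempty word is a \emph{Dyck path} if it never goes above the
segment joining its endpoints. Two Dyck paths are in the same \emph{class} if they
are cyclic rotations of each other. A Dyck path, or its class, is \emph{essential}
if the word is not a power of a shorter word.

Define a strictly increasing sequence by
\[
A_0=0,\qquad A_1=1,\qquad A_{n+2}=aA_{n+1}-A_n+1 .
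\]
For $n\ge0$, we call the two words $1^{A_{n+1}}2^{A_n}$ and $1^{A_n}2^{A_{n+1}}$
the \emph{tiles} of level $n$, and give them the sign $(-1)^n$. The tiles of level
$0$ are the single letters. A \emph{tiling} of a word $D$ is a factorization of $D$
into tiles, and its sign is the product of their signs. The \emph{contribution
multiplicity} $c(D)$ is the sum of the signs of all tilings of $D$.

\begin{theorem}[Kang--Lee--Lee {\cite[Theorem 3.7]{KLL}}]\label{main}
The function $c$ is constant on each class $\cD$ of Dyck paths, with value $1$, $0$
or $-1$. For every nonzero $\alpha\in\mathbb Z_{\ge0}\alpha_1+\mathbb Z_{\ge0}\alpha_2$,
\begin{equation}\label{formula}
\mult\alpha=\sum_{\substack{\cD\ \mathrm{essential}\\ \wt\cD=\alpha}}c(\cD)
\;+\sum_{\substack{\cD\ \mathrm{essential}\\ \wt\cD=\alpha/2}}
\left\lfloor\frac{1-c(\cD)}2\right\rfloor .
\end{equation}
\end{theorem}

\subsection*{Previous work}
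Berman and Moody \cite{BM} derived a closed formula for root multiplicities from
the denominator identity. Kang and Melville \cite{KM} gave an explicit formula of
this kind for $\mathfrak g$. It is a M\"obius sum of alternating sums of rational
multinomial terms.

The proof in \cite{KLL}, the only proof of Theorem~\ref{main} that I know of,
starts from the Kang--Melville formula. It evaluates $c$ by an induction with
several cases. It then reads each multinomial term as a count of cyclic classes of
tilings, with fractional weights depending on their periods. The tilings are
regrouped by their underlying paths, which may have different periods. A parity
analysis and a M\"obius inversion finish the argument. The later work of Tingley
\cite{T} and Chan--Tingley \cite{CT} also relates multiplicities to lattice paths,
but gives upper bounds of a different kind, obtained from quiver varieties.

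\subsection*{What is new}
We prove directly the product identity
\begin{equation}\label{product}
\prod_{\alpha>0}(1-z^\alpha)^{\mult\alpha}
=\prod_{\cD\ \mathrm{essential}}\bigl(1-c(\cD)\,z^{\wt\cD}\bigr),
\qquad\text{where } z^{(r,s)}=x^ry^s,
\end{equation}
and read off \eqref{formula} by comparing exponents. The idea is to sum over
tilings \emph{before} passing to cyclic classes. This sum telescopes, which gives
the values of $c$ with no case analysis, and cyclic classes of tilings never arise.

The whole argument takes place in $\mathbb Z[[x,y]]$. It needs no closed
multiplicity formula, multinomial coefficients, fractional weights or M\"obius
inversion. Its only substantial input is the denominator identity, which also
underlies the earlier proof. It extends Theorem~\ref{main} to the non-symmetric and
affine cases as well (Corollary~\ref{general}).

Two ingredients are classical, and we prove both: Witt's necklace identity
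\cite{W}, and the rotation argument of the cycle lemma \cite{DM}. The latter is
also used in \cite{KLL}, as is the multiplicativity of $c$. Signed products over
aperiodic cyclic words already appear in Sherman's work \cite{S}.

\section{The proof}

The Weyl--Kac denominator identity \cite[(10.4.4)]{K}, valid for every
symmetrizable Kac--Moody algebra, states that
\[
\prod_{\alpha>0}(1-z^\alpha)^{\mult\alpha}=\sum_{w\in W}(-1)^{\ell(w)}z^{\rho-w\rho}.
\]
Here $W$ is the infinite dihedral group generated by the simple reflections
$r_1,r_2$, and $r_i\rho=\rho-\alpha_i$. If $\rho-w\rho=(p,q)$, then
\[
\rho-r_1w\rho=\alpha_1+r_1(p,q)=(aq-p+1,\;q),
\]
and symmetrically for $r_2$. By induction, the elements $r_1r_2\cdots$ and
$r_2r_1\cdots$ of length $n+1$ give $(A_{n+1},A_n)$ and $(A_n,A_{n+1})$. So the
identity reads
\begin{equation}\label{denominator}
\prod_{\alpha>0}(1-z^\alpha)^{\mult\alpha}=1-T,\qquad
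T=\sum_{n\ge0}(-1)^n\bigl(x^{A_{n+1}}y^{A_n}+x^{A_n}y^{A_{n+1}}\bigr).
\end{equation}
Note that $T$ is the signed generating function of the tiles.

Call a word $1^u2^v$ with $u,v\ge1$ a \emph{block}, and put
$B=\sum_{u,v\ge1}c(1^u2^v)\,x^uy^v$.

\begin{lemma}\label{blocks}
We have $1-T=(1-x)(1-y)(1-B)$, and
\[
c(1^u2^v)=\begin{cases}
(-1)^{n-1}&\text{if $u$ and $v$ both lie in $[A_n,A_{n+1})$ for some $n\ge1$},\\
0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
A tiling of a block consists of any number of tiles $1$, then a core, then any
number of tiles $2$. The core is either the tile $1$ followed by the tile $2$, or a
single tile of positive level. Hence
\[
B=\frac{xy+(T-x-y)}{(1-x)(1-y)},
\]
which is the first claim. Next,
\[
1-T=\sum_{n\ge0}(-1)^n\bigl(x^{A_n}-x^{A_{n+1}}\bigr)\bigl(y^{A_n}-y^{A_{n+1}}\bigr),
\]
because on the right the powers of $xy$ telescope to $1$ and the cross terms give
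$-T$. Dividing by $(1-x)(1-y)$ gives
\[
1-B=\sum_{n\ge0}(-1)^n\sum_{u,v\in[A_n,A_{n+1})}x^uy^v,
\]
which is the second claim.
\end{proof}

A \emph{necklace} is a nonempty word written on a circle, taken up to rotation. It
is \emph{primitive} if it has no nontrivial rotational symmetry, that is, if the
word is not a power of a shorter word.

\begin{lemma}[Witt's identity]\label{witt}
Let $X$ be an alphabet whose letters have positive integer degrees, with finitely
many letters of each degree. For each $g\in X$, let $f(g)\in\mathbb Z[x,y]$ be
homogeneous of the same degree as $g$, possibly zero. Extend the degree additively
and $f$ multiplicatively to words and necklaces. Then
\[
1-\sum_{g\in X}f(g)=\prod_{N}\bigl(1-f(N)\bigr),
\]
where $N$ runs over the primitive necklaces on $X$.
\end{lemma}

\begin{proof}
We use Lazard's elimination method (see \cite[Chapter 5]{L}). Fix $m$. We prove the
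identity modulo terms of degree greater than $m$, for all $X$, by induction on the
finite number of primitive necklaces of degree at most $m$.

If no letter has degree at most $m$, both sides are congruent to $1$. Otherwise
choose such a letter $h$, and form the new alphabet
\[
X'=\{gh^j: g\in X\setminus\{h\},\ j\ge0\},
\]
which again satisfies the hypotheses. Summing a geometric series gives
\[
1-\sum_{g\in X}f(g)=\bigl(1-f(h)\bigr)\Bigl(1-\sum_{g'\in X'}f(g')\Bigr).
\]
Cutting before every letter other than $h$ identifies the primitive necklaces on
$X$, except $h$ itself, with the primitive necklaces on $X'$. So the induction
hypothesis applies to $X'$, and the identity for $X$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every necklace on $\{1,2\}$ can be read as a Dyck path. Indeed, if its weight is
$(r,s)$, give each $1$ the value $-s$ and each $2$ the value $r$. The values sum to
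$0$, and the Dyck condition says that no partial sum is positive. To achieve this,
start reading at a point where the partial sum is largest. Thus the essential
classes are exactly the primitive necklaces on $\{1,2\}$.

The paths $1^r$ and $2^s$ have $c=1$, and the only essential ones among them are
$1$ and $2$. Any other Dyck path $D$ begins with $1$ and ends with $2$. Cutting it
in the middle of each occurrence of $21$ splits it into blocks, and the cyclic
sequence of these blocks depends only on its class. No tile contains $21$, so
$c(D)$ is the product of the values of $c$ on the blocks. Hence $c$ is constant on
classes, and by Lemma~\ref{blocks} its values lie in $\{1,0,-1\}$.

The same cutting identifies the essential classes other than $1$ and $2$ with the
primitive necklaces on the alphabet of blocks. Apply Lemma~\ref{witt} to this
alphabet, with $\deg(1^u2^v)=u+v$ and $f(1^u2^v)=c(1^u2^v)x^uy^v$. Together with
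Lemma~\ref{blocks}, it gives
\[
1-T=(1-x)(1-y)(1-B)=\prod_{\cD\ \mathrm{essential}}\bigl(1-c(\cD)\,z^{\wt\cD}\bigr).
\]
By \eqref{denominator}, this proves \eqref{product}.

Let $n_\pm(\alpha)$ be the number of essential classes of weight $\alpha$ with
$c=\pm1$; it is $0$ if $\alpha$ is not integral. Since
$1+z^\alpha=(1-z^{2\alpha})/(1-z^\alpha)$, identity \eqref{product} becomes
\[
\prod_{\alpha>0}(1-z^\alpha)^{\mult\alpha}
=\prod_{\alpha>0}(1-z^\alpha)^{\,n_+(\alpha)-n_-(\alpha)+n_-(\alpha/2)} .
\]
The exponents must agree: if they differed at some $\alpha=(r,s)$ with $r+s$
minimal, so would the coefficients of $z^\alpha$. Therefore
\[
\mult\alpha=n_+(\alpha)-n_-(\alpha)+n_-(\alpha/2),
\]
which is \eqref{formula}.
\end{proof}

\begin{remark}
If $r$ and $s$ are coprime, no interior vertex of a Dyck path of weight $(r,s)$
lies on the diagonal. Each such path is therefore essential and alone in its class,
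and \eqref{formula} becomes $\mult\alpha=\sum_{\wt D=\alpha}c(D)$. This is
\cite[Theorem 1.1]{KLL}.
\end{remark}

\begin{example}
For $a=3$ the sequence $A_n$ begins $0,1,4,12$. There are eight essential classes of
weight $(4,4)$. The class of $1^42^4$ has $c=-1$. In the other seven every block
has $u,v\le3$, so $c=1$. Thus $\mult(4,4)=6$. The factor of $1^42^4$ in
\eqref{product} is $1+x^4y^4=(1-x^8y^8)/(1-x^4y^4)$, and it produces the first
nonzero correction term, at weight $(8,8)$.
\end{example}

\section{All rank two algebras of infinite type}

After \eqref{denominator}, the proof used only that the exponents $A_n$ begin with
$0,1$ and increase strictly. It did not need the same sequence for the two letters.

\begin{corollary}\label{general}
Let $\mathfrak g$ have Cartan matrix
$\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$, where $a,b$ are
positive integers with $ab\ge4$, so that $r_1\alpha_2=\alpha_2+a\alpha_1$ and
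$r_2\alpha_1=\alpha_1+b\alpha_2$. Put $P_0=Q_0=0$, $P_1=Q_1=1$ and
\[
P_{n+2}=aQ_{n+1}-P_n+1,\qquad Q_{n+2}=bP_{n+1}-Q_n+1 .
\]
Define $c$ using the tiles $1^{P_{n+1}}2^{Q_n}$ and $1^{P_n}2^{Q_{n+1}}$, of sign
$(-1)^n$. Then Theorem~\ref{main} and \eqref{product} hold for $\mathfrak g$. A
block $1^u2^v$ has $c=(-1)^{n-1}$ if $(u,v)\in[P_n,P_{n+1})\times[Q_n,Q_{n+1})$ for
some $n\ge1$, and $c=0$ otherwise.
\end{corollary}

\begin{proof}
Put $t=\sqrt{ab}\ge2$. The sequence $U_0=1$, $U_1=t$, $U_{n+2}=tU_{n+1}-U_n$ is
increasing, hence positive. By induction, $(P_{n+1}-P_n,\,Q_{n+1}-Q_n)$ equals
$(U_n,U_n)$ for even $n$ and $(aU_n/t,\,bU_n/t)$ for odd $n$. So $P_n$ and $Q_n$
increase strictly.

The matrix is symmetrizable and $W$ is infinite dihedral. Multiplying $w$ on the
left by $r_1$ or $r_2$ changes $\rho-w\rho=(p,q)$ into $(aq-p+1,\,q)$ or
$(p,\,bp-q+1)$, respectively. So \eqref{denominator} holds with $P$ in the
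exponents of $x$ and $Q$ in the exponents of $y$. With this substitution, the rest
of Section~2 applies word for word.
\end{proof}

\end{document}
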